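\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\calo}{\mathcal O}
\newcommand{\cala}{\mathcal A}
\newcommand{\call}{\mathcal L}
\newcommand{\calm}{\mathcal M}
\newcommand{\vp}{\varpi}
\newcommand{\ka}{\kappa}
\newcommand{\Lam}{\Lambda}
\newcommand{\bfun}{\mathbf 1}
\newcommand{\rO}{\mathrm O}
\newcommand{\N}{\mathrm N}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\SRO}{SRO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\vol}{vol}
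\DeclareMathOperator{\sgn}{sgn}

\title[A local proof of the relative endoscopic fundamental lemma]{A local proof of the endoscopic fundamental lemma for unitary Friedberg--Jacquet periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short local proof of Leslie's endoscopic fundamental lemma for the Lie algebra of $U(2n)/U(n)\times U(n)$, valid in every residue characteristic. It counts graded lattices by means of Gauss sums and the Euclidean algorithm, and assumes no other fundamental lemma and no transfer theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper contains an elementary proof of the endoscopic fundamental lemma for the tangent space of the symmetric variety $U(2n)/U(n)\times U(n)$, which is Theorem \ref{Thm: intro} below. The theorem is due to Leslie \cite{Les25}. We first recall where it comes from.

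\subsection{Global motivation}
The integrals of cusp forms on $U(2n)$ over $U(n)\times U(n)$ are unitary analogues of the linear periods of Friedberg and Jacquet \cite{FJ}, and are expected to detect central values of base change $L$-functions \cite{LXZ}. The relative trace formula attached to them is unstable, since one geometric orbit may contain several rational ones. To stabilize it, one must express signed sums of orbital integrals through stable orbital integrals on smaller symmetric varieties. For the unit test function, this problem descends to the tangent space \cite{Les20}.

\subsection{Local theory of endoscopy and the main result}
Let $E/F$ be an unramified quadratic extension of non-archimedean local fields of characteristic zero, and let $V_n$ be a Hermitian space of dimension $n$ with a self-dual lattice $\Lam_n$. The tangent space in question is $\End(V_n)$, with $U(V_n)\times U(V_n)$ acting on the left and on the right. An elliptic endoscopic datum consists of a partition $n=a+b$ and Hermitian spaces $V_\alpha$, $V_\beta$ of dimensions $a$, $b$. Its endoscopic space is $\Hom(V_\alpha,V_a)\oplus\Hom(V_\beta,V_b)$. The notion of matching functions, introduced in \cite{Les19}, is recalled in Section \ref{Section: statement}.

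\begin{Thm}[Leslie]\label{Thm: intro}
If $V_\alpha=V_a$ and $V_\beta=V_b$, then $\bfun_{\End(\Lam_n)}$ matches $\bfun_{\End(\Lam_a)}\otimes\bfun_{\End(\Lam_b)}$. If $V_\alpha$ or $V_\beta$ has no self-dual lattice, then $\bfun_{\End(\Lam_n)}$ matches $0$.
\end{Thm}

The proof in \cite{Les25} reduces this to a Jacquet--Rallis fundamental lemma for the whole spherical Hecke algebra, which is then obtained from a global comparison of relative trace formulas. Its inputs include the Jacquet--Rallis transfer and fundamental lemma \cite{Zha14,Yun,BP}, the germ expansions of Xiao \cite{Xiao}, and the factorization of unitary periods \cite{FLO}. Hameister and Leslie \cite{HL} recently treated a twisted form of the variety by means of Hitchin fibrations, in large residue characteristic, and they note that their method adapts to the present case.

The proof below uses none of these results. It requires only the classification of Hermitian spaces and lattices for $E/F$ and the injectivity of the Fourier transform. It does not give the auxiliary statements of \cite{Les25} about the whole Hecke algebra, which it bypasses.

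\subsection{Outline of the proof}
Part \ref{Part 1} consists of two reductions. For $X\in\End(V_n)$, the operator $Z=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ on $V_n\oplus V_n$ is self-adjoint, and is odd for the evident $\mathbb Z/2$-grading. The orbital integral at $X$ counts the graded self-dual lattices stable under $Z$ (Section \ref{Section: initial}). In Section \ref{Section: second} we count only the lattices containing a given vector, and recover the $\ka$-orbital integrals from this count by a Mellin transform. Theorem \ref{Thm: intro} then follows from an identity between this count and a signed count of lattices over the ring of integers $\calo$ of $F$. The identity can be phrased in terms of finite rings.

\begin{Thm}\label{Thm: intro finite}
Let $P,Q\in\calo[Z]$ be coprime in $F[Z]$, with $P$ monic and separable. Assume that one of them is even and the other odd, and grade $B=\calo[Z]/(P,Q)$ by parity. Then
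\[
\#\{J\subset B\otimes_\calo\calo_E: J=\Ann(\overline J)\}=\sum_{J\subset B}(-1)^{\mathrm{length}_\calo(J_0)},
\]
where $J=J_0\oplus J_1$ runs over graded ideals on both sides.
\end{Thm}

Part \ref{Part 2} proves this by induction on $\deg P$. Fix $P$ and regard both sides as functions of $Q$ modulo $P$. If the coefficient of $Z^{\deg P-1}$ in the remainder is a unit, we may exchange $P$ and $Q$ and apply the inductive hypothesis. Hence the Fourier transform of the difference of the two sides is periodic. Each side separately has a Fourier transform satisfying one simple functional equation under $x\mapsto-1/x$. A bounded function with both symmetries is zero.

\subsection{Earlier work}
Without the grading, Theorem \ref{Thm: intro finite} is the Jacquet--Rallis fundamental lemma in the lattice form given by Yun \cite{Yun}. The plan of Part \ref{Part 2}, an induction in the case of a unit followed by an $\SL_2$-argument, is that of Beuzart-Plessis \cite{BP}, who builds on Jacquet \cite{Jac}. It reappears in \cite{Les25}, and in \cite{Zha21} with the characteristic polynomial fixed. Mao and Wan \cite{MW} use a version that alternates between even and odd dimensions, as ours does, for orthogonal groups.

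The idea of Section \ref{Section: second}, to obtain $\ka$-orbital integrals as limits of Jacquet--Rallis integrals and then apply parabolic descent, is due to Xiao \cite{Xiao} and is also used in \cite{Les25}. Formulas like Proposition \ref{Prop: linear formula} for stable orbital integrals occur in \cite{LXZ}. The description of our orbital integrals by graded lattices is found in \cite{HL}.

Our contribution lies in two points. First, the graded identity is closed under the induction, so that no Hecke algebra and no global argument is needed. Second, the functional equation of Proposition \ref{Prop: functional equation} replaces Zhang's theorem \cite{Zha14} that transfer commutes with the Fourier transform, on which \cite{BP} depends.

\subsection{Preliminaries}
\subsubsection{Local fields}
Let $\vp$ be a uniformizer of $F$, let $v$ be the valuation and $q$ the order of the residue field, and put $|x|=q^{-v(x)}$ and $\eta(x)=(-1)^{v(x)}$. Fix a character $\psi$ of $F$ that is trivial on $\calo$ but not on $\vp^{-1}\calo$. For an $\calo$-module $M$, put $M_E=M\otimes_\calo\calo_E$, with conjugation $u\mapsto\bar u$. Lattices have full rank. For two $\calo$-lattices in the same space, $\ell(M:M')$ is the length of $M/(M\cap M')$ minus that of $M'/(M\cap M')$.

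\subsubsection{Hermitian spaces}\label{Section: Hermitian}
We use the following facts from \cite[\S\S3, 4, 7]{Jacobowitz}, which hold in all residue characteristics because $E/F$ is unramified. A non-degenerate Hermitian space is determined by its dimension and by the parity of the valuation of its Gram determinant. It contains a self-dual lattice exactly when this parity is even, and is then called \emph{split}. The unitary group of a split space is transitive on self-dual lattices, and we give the stabilizer of one of them volume $1$. Finally, every lattice in a Hermitian space has an orthogonal basis.

\subsubsection{\'Etale algebras and measures}
Let $A$ be an \'etale $F$-algebra with maximal order $\calo_A$. Put $|c|_A=|\N_{A/F}c|$ and $\eta_A=\eta\circ\N_{A/F}$. Let $\Nm:A_E^\times\to A^\times$ be the map $t\mapsto t\bar t$, and let $A_E^1$ be its kernel. If $K$ is a field factor of $A$, then $K_E/K$ is unramified or split, and $\ker\eta_K=\Nm K_E^\times$. In particular, $\Nm$ maps $\calo_{A_E}^\times$ onto $\calo_A^\times$.

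We give the maximal compact subgroups of $A_E^1$, $A_E^\times$ and $A^\times$ volume $1$. By the last observation, these measures are compatible with $1\to A_E^1\to A_E^\times\to\Nm A_E^\times\to1$. We also choose a uniformizer in each field factor of $A$ and let $\Gamma$ be the group they generate, so that $A^\times=\Gamma\times\calo_A^\times$.

\subsubsection{Zeta integrals}
For a character $\theta:A^\times/\calo_A^\times\to\{\pm1\}$, a function $\phi\in C_c^\infty(A)$ and $s>0$, put
\[
\zeta_A(\phi,\theta,s)=\int_{A^\times}\phi(t)\theta(t)|t|_A^s\,d^\times t,\qquad
\zeta_A^\natural(\phi,\theta)=\lim_{s\to0}\frac{\zeta_A(\phi,\theta,s)}{L_A(\theta,s)},
\]
where $L_A(\theta,s)=\zeta_A(\bfun_{\calo_A},\theta,s)$. When $\phi$ is the indicator function of a lattice $I$, we write $I$ in place of $\phi$.

\begin{Lem}\label{Lem: zeta}
The limit exists, and the following hold.
\begin{enumerate}
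\item If $A=A'\times A''$ and $\theta$ is trivial on $A''^\times$, then $\zeta_A^\natural(\phi,\theta)=\zeta_{A'}^\natural(\phi|_{A'},\theta)$. In particular, $\zeta^\natural_A(\phi,1)=\phi(0)$.
\item If $\ka$ is a character of $A^\times/\Nm A_E^\times$, then $L_{A_E}(1,s)=L_A(\ka\eta_A,s)L_A(\ka,s)$.
\end{enumerate}
\end{Lem}
\begin{proof}
By linearity we may take $\phi$ to be a product over the field factors, so it is enough to treat a field $K$. Then $L_K(\theta,s)^{-1}=1-\theta(\vp_K)|\vp_K|_K^s$, which tends to $0$ if $\theta=1$. The function $\phi-\phi(0)\bfun_{\calo_K}$ has compact support in $K^\times$, so its zeta integral is entire. This gives the existence of the limit and (1). For (2), note that $\{\ka,\ka\eta_K\}=\{1,\eta_K\}$ and compare Euler factors.
\end{proof}

\part{Endoscopic theory and reduction}\label{Part 1}

\section{The relative endoscopic fundamental lemma}\label{Section: statement}
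This section gives the definitions of \cite[\S2]{Les25} in explicit form and states the main theorem precisely.

\subsection{Orbits and orbital integrals}
Let $p\in F[T]$ be monic and separable of degree $n$, and put $A=F[T]/(p)$. Let $\tau_p:A\to F$ send a polynomial of degree less than $n$ to its coefficient of $T^{n-1}$, and extend it $E$-linearly. The matrix $(\tau_p(T^{i+j}))_{0\le i,j<n}$ is anti-triangular with ones on the antidiagonal, so its determinant is $\pm1$.

Let $y$ be a self-adjoint operator with characteristic polynomial $p$ on a Hermitian space $W$. A cyclic vector identifies $W$ with $A_E$, the operator $y$ with $T$, and the form with $\tau_p(cu\bar w)$ for some $c\in A^\times$. Another cyclic vector changes $c$ by a norm. The class
\[
c(y)\in A^\times/\Nm A_E^\times=H^1(F,A_E^1)
\]
therefore determines $(W,y)$ up to isomorphism. The usual cohomological invariant of two such operators is $\inv(y,y')=c(y')/c(y)$; see \cite[\S3.2]{Xiao}. The form has Gram determinant $\pm\N_{A/F}c$, so
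\begin{equation}\label{eqn: split}
W\text{ is split}\iff\eta_A(c(y))=1.
\end{equation}

Now let $W_1,W_2$ be Hermitian spaces of dimension $n$. For $X\in\Hom(W_2,W_1)$ with adjoint $X^*$, put $r(X)=XX^*$ and let $p_X\in F[T]$ be its characteristic polynomial. The element $X$ is \emph{regular semi-simple} if $p_X$ is separable and $p_X(0)\ne0$. Its \emph{stable orbit} then consists of all $Y\in\Hom(W_2,W_1)$ with $p_Y=p_X$. Put $c(X)=c(r(X))$. The stabilizer $H_X\subset U(W_1)\times U(W_2)$ projects isomorphically onto the centralizer $A_E^1$ of $r(X)$, which fixes its measure. For a character $\ka$ of $A^\times/\Nm A_E^\times$, define
\begin{align*}
\RO(f,X)&=\int_{H_X\backslash U(W_1)\times U(W_2)}f(h_1^{-1}Xh_2)\,dh_1\,dh_2,\\
\RO^\ka(f,X)&=\sum_Y\ka\big(c(Y)/c(X)\big)\RO(f,Y),
\end{align*}
where $Y$ runs over the rational orbits in the stable orbit of $X$. Put $\SRO=\RO^1$.

\subsection{Matching and transfer factors}
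Fix an endoscopic datum $(a,b,V_\alpha,V_\beta)$. Let $X'\in\Hom(V_\alpha,V_a)$ and $X''\in\Hom(V_\beta,V_b)$ have polynomials $p'$ and $p''$. The pair $(X',X'')$ is \emph{$G$-regular} if $p=p'p''$ is separable and $p(0)\ne0$. It \emph{matches} $X\in\End(V_n)$ if $p_X=p$. We then have $A=A'\times A''$, where $A'=F[T]/(p')$ and $A''=F[T]/(p'')$. The endoscopic character and the relative discriminant are
\begin{equation}\label{eqn: kappa}
\ka(c',c'')=\eta_{A''}(c''),\qquad D=\prod_{p'(x')=0,\ p''(x'')=0}(x'-x'').
\end{equation}
Up to sign, $D$ equals both $\N_{A'/F}\,p''(T)$ and $\N_{A''/F}\,p'(T)$. The transfer factor is
\[
\Delta((X',X''),X)=\ka\big(\inv(r(X),r(X')\oplus r(X''))\big)\,\eta(D)\,|D|,
\]
where $r(X')\oplus r(X'')$ acts on $V_a\oplus V_b$.

\subsection{The endoscopic fundamental lemma}
Write $\bfun_n$ for $\bfun_{\End(\Lam_n)}$. The precise form of Theorem \ref{Thm: intro} is as follows.

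\begin{Thm}\label{Thm: main}
Let $(X',X'')$ be $G$-regular.
\begin{enumerate}
\item If $V_\alpha=V_a$ and $V_\beta=V_b$, then $(X',X'')$ matches some $X\in\End(V_n)$, and for every such $X$,
\[
\Delta((X',X''),X)\RO^\ka(\bfun_n,X)=\SRO(\bfun_a,X')\SRO(\bfun_b,X'').
\]
\item If $V_\alpha$ or $V_\beta$ is not split, then $\RO^\ka(\bfun_n,X)=0$ for every matching $X$.
\end{enumerate}
\end{Thm}

\begin{Rem}
As usual in endoscopy, the matching of functions is a condition at $G$-regular points. The map $r$ of \cite{Les25} is $-XX^*$. This sign has no effect on matching or on $\inv$, and it changes $D$ at most by a sign, so the theorem is the same.
\end{Rem}

\section{Graded lattices and the initial reduction}\label{Section: initial}
We now restate Theorem \ref{Thm: main} as a count of lattices. Only even polynomials occur in this restatement, but the induction of Part \ref{Part 2} needs odd ones too.

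\subsection{Graded lattices}
Call $P\in\calo[Z]$ \emph{admissible} if it is monic of degree $m\geq1$, separable over $F$, and satisfies $P(-Z)=(-1)^mP(Z)$. The rings
\[
R=\calo[Z]/(P)=R_0\oplus R_1,\qquad \cala=F[Z]/(P)=\cala_0\oplus\cala_1
\]
are graded by parity. Put $A=\cala_0$, and let $e\in\{0,1\}$ be the parity of $m-1$. If $e=1$, then $P$ is even and separable, so $P(0)\neq0$. In all cases, therefore, $Z^e$ is a unit of $\cala$ and $\cala_e=Z^eA$.

Let $\lambda:\cala\to F$ send a polynomial of degree less than $m$ to its coefficient of $Z^{m-1}$. As with $\tau_p$, the pairing $\lambda(uw)$ is perfect on $R$. The linear form $\tau(u)=\lambda(Z^eu)$ vanishes on $\cala_1$. For $c\in A^\times$, the Hermitian form
\[
h_c(u,w)=\tau(cu\bar w)
\]
on $\cala_E$ is thus non-degenerate, and the two graded pieces are orthogonal. If $P=p(Z^2)$, then $A=F[T]/(p)$ with $T=Z^2$, and $\tau|_A=\tau_p$.

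A \emph{graded lattice} in $\cala$ is a lattice $M=M_0\oplus M_1$ with $M_i\subset\cala_i$ and $ZM\subset M$. Graded $\calo_E$-lattices in $\cala_E$ are defined in the same way. Let $\calm$ be the set of graded lattices in $\cala$, and let
\[
\call=\{(c,L): c\in A^\times,\ L\subset\cala_E\text{ a graded lattice that is self-dual for }h_c\}.
\]
The group $A^\times$ acts on $\calm$ by multiplication, and $A_E^\times$ acts on $\call$ by $t\cdot(c,L)=(ct\bar t,t^{-1}L)$. Put $\mu(L)=\vol(\{t\in A_E^1:tL=L\})^{-1}$.

\begin{Lem}\label{Lem: finite}
The group $\Gamma$ acts freely on $\calm$. The sets $\Gamma\backslash\calm$ and $A_E^\times\backslash\call$ are finite.
\end{Lem}
\begin{proof}
Each $M\in\calm$ has a unique $\Gamma$-translate with $\calo_AM_0=\calo_A$. If $\vp^k\calo_A\subset R_0$, this translate satisfies $\vp^k\calo_A\subset M_0\subset\calo_A$. Given $M_0$, we have
\[
ZM_0\subset M_1\subset\{u\in\cala_1:Zu\in M_0\}.
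\]
Both bounds are lattices in $\cala_1$, since $\cala_1=Z\cala_0$ and $\cala$ is reduced. This proves the claims about $\calm$.

In the same way, the graded lattices $L\subset\cala_E$ form finitely many $A_E^\times$-orbits. For fixed $L$, the $c$ with $(c,L)\in\call$ form at most one coset of the compact group $\{u\in A^\times:uL=L\}$. They fall into finitely many orbits, because the stabilizer of $L$ in $A_E^\times$ has open image under $\Nm$.
\end{proof}

\subsection{The initial reduction}
Let $p\in\calo[T]$ be monic and separable with $p(0)\ne0$, so that $P=p(Z^2)$ is admissible. For any character $\ka$ of $A^\times/\Nm A_E^\times$, put
\[
\rO^\ka(p)=\sum_{(c,L)\in A_E^\times\backslash\call}\ka(c)\mu(L).
\]
If $(c,L)\in\call$, then both graded pieces of $(\cala_E,h_c)$ are split, and \eqref{eqn: split} gives $\eta_A(c)=\eta_A(cT)=1$. Hence
\begin{equation}\label{eqn: parity}
\rO^{\eta_A}(p)=\rO^1(p),\qquad\text{and}\qquad\rO^1(p)=0\ \text{ if $v(p(0))$ is odd}.
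\end{equation}

\begin{Lem}\label{Lem: lattice count}
If $X\in\End(V_n)$ and $p_X=p$, then $\RO^\ka(\bfun_n,X)=\ka(c(X))\,\rO^\ka(p)$.
\end{Lem}
\begin{proof}
Let $Y\in\Hom(W_2,W_1)$ have $p_Y=p$, and let $Z$ act on $W_1\oplus W_2$ by $\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$. A cyclic vector for $r(Y)$ in $W_1$ identifies $W_1\oplus W_2$ with $(\cala_E,h_c)$, where $c$ represents $c(Y)$, and identifies $W_1,W_2$ with the even and odd parts. Conversely, every $c$ gives such a triple $(W_1,W_2,Y)$. So the rational orbits in the stable orbit of $X$ correspond to the classes $c\in A^\times/\Nm A_E^\times$ for which both graded pieces are split. The other classes do not occur in $\call$.

The unitary groups are transitive on self-dual lattices. Hence $\RO(\bfun_n,Y)$ is the sum of $\mu(L_0\oplus L_1)$ over the $A_E^1$-orbits of pairs of self-dual lattices $L_0\subset W_1$, $L_1\subset W_2$ with $YL_1\subset L_0$. By duality this inclusion is equivalent to $Y^*L_0\subset L_1$, so it says that $L_0\oplus L_1$ is stable under $Z$. These orbits are in bijection with the $A_E^\times$-orbits in $\call$ above the class $c(Y)$. Now sum over $Y$.
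\end{proof}

\begin{Thm}\label{Thm: lattice}
Let $p=p'p''$ be as above, with $p',p''\in\calo[T]$ monic of degrees $a,b\ge1$, and let $\ka$ and $D$ be given by \eqref{eqn: kappa}. Then
\[
|D|\,\rO^\ka(p)=\rO^1(p')\,\rO^1(p'').
\]
\end{Thm}

We shall use the following formula twice. An element of $A''\subset A$ is represented by $p'g$ with $\deg g<b$, and $\tau_p(p'g)=\tau_{p''}(g)$. Thus
\begin{equation}\label{eqn: restriction}
\tau_p(u)=\tau_{p''}\big(u/p'(T)\big)\qquad(u\in A'').
\end{equation}

\begin{Prop}\label{Prop: first reduction}
Theorem \ref{Thm: lattice} implies Theorem \ref{Thm: main}.
\end{Prop}
\begin{proof}
In case (1), the element $X'\oplus X''$ of $\End(V_a\oplus V_b)\cong\End(V_n)$ matches $(X',X'')$. If $p'$ or $p''$ is not in $\calo[T]$, then neither is $p$, and both sides of the asserted identities vanish. So assume that $p',p''\in\calo[T]$.

Let $(c',c'')$ represent $c(r(X')\oplus r(X''))$. By \eqref{eqn: restriction}, the split space $V_b$ is isometric to $A''_E$ with the form $\tau_{p''}(c''p'(T)^{-1}u\bar w)$. By \eqref{eqn: split}, $\ka(c',c'')=\eta_{A''}(p'(T))=\eta(D)$. The transfer factor is therefore $\ka(c(X))|D|$. Lemma \ref{Lem: lattice count} and Theorem \ref{Thm: lattice} now give
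\[
\Delta((X',X''),X)\RO^\ka(\bfun_n,X)=|D|\,\rO^\ka(p)=\rO^1(p')\,\rO^1(p'').
\]
In case (1), the right side is the product of the stable orbital integrals, again by Lemma \ref{Lem: lattice count}. In case (2), suppose for instance that $V_\alpha$ is not split. Up to sign and a norm, $p'(0)$ is the ratio of the Gram determinants of $V_a$ and $V_\alpha$. So $v(p'(0))$ is odd, and the right side vanishes by \eqref{eqn: parity}.
\end{proof}

\section{Mellin transforms and the second reduction}\label{Section: second}

\subsection{Two counting functions}
Let $P$ be admissible. For a lattice $I\subset A$, put $I^\vee=\{x\in A:\tau(xI)\subset\calo\}$. For $M\in\calm$, put $\sgn(M)=(-1)^{\ell(M_e:R_e)}$. Since $\cala_e=Z^eA$, we have
\begin{equation}\label{eqn: scaling}
\sgn(t^{-1}M)=\eta_A(t)\sgn(M),\qquad(t^{-1}M_0)^\vee=tM_0^\vee\qquad(t\in A^\times).
\end{equation}
For $c\in A^\times$, define
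\[
\Phi(c)=\#\{L:(c,L)\in\call,\ 1\in L\},\qquad
\Psi(c)=\sum_{M\in\calm,\ 1\in M}\sgn(M)\,\bfun_{M_0^\vee}(c).
\]
To see that these are finite, put $Q=Z^ec$. Then $h_c(u,w)=\lambda(Qu\bar w)$, so the dual of $R_E$ is $Q^{-1}R_E$. A graded lattice contains $1$ exactly when it contains $R$. Moreover, $c\in M_0^\vee$ means $\lambda(QM)\subset\calo$, that is, $QM\subset R$. So $\Phi(c)$ counts the self-dual graded lattices $L$, and $\Psi(c)$ counts with signs all the graded lattices $M$, such that
\begin{equation}\label{eqn: sandwich}
R_E\subset L\subset Q^{-1}R_E,\qquad R\subset M\subset Q^{-1}R.
\end{equation}

The following theorem is proved in Part \ref{Part 2}.

\begin{Thm}\label{Thm: graded JR}
For every admissible $P$, we have $\Phi=\Psi$ on $A^\times$.
\end{Thm}

Integrals of $\Phi$ and $\Psi$ are computed by unfolding. By Lemma \ref{Lem: finite}, the sums on the right sides below are finite.

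\begin{Lem}\label{Lem: unfolding}
For non-negative measurable functions $\phi$ on $A^\times$ and $g$ on $\calm$, and hence whenever there is absolute convergence,
\begin{align}
\int_{A^\times}\Phi(c)\phi(c)\,d^\times c&=\sum_{(c,L)\in A_E^\times\backslash\call}\mu(L)\int_{A_E^\times}\bfun_{L_0}(t)\,\phi(ct\bar t)\,d^\times t,\label{eqn: unfold U}\\
\sum_{M\in\calm,\ 1\in M}g(M)&=\sum_{M\in\Gamma\backslash\calm}\int_{A^\times}\bfun_{M_0}(t)\,g(t^{-1}M)\,d^\times t.\label{eqn: unfold GL}
\end{align}
\end{Lem}
\begin{proof}
The members of the orbit of $(c,L)$ with first entry $ct\bar t$ have second entry $(tu)^{-1}L$, with $u\in A_E^1$. This lattice contains $1$ exactly when $tu\in L_0$. So the orbit contributes $\mu(L)\int_{A_E^1}\bfun_{L_0}(tu)\,du$ to $\Phi(ct\bar t)$, and it contributes nothing outside $c\Nm A_E^\times$. Integration gives \eqref{eqn: unfold U}.

For \eqref{eqn: unfold GL}, write $t=\gamma u$ with $\gamma\in\Gamma$ and $u\in\calo_A^\times$. For fixed $u$, the lattice $t^{-1}M$ runs once through $\calm$ as $\gamma$ and $M$ vary, and $t\in M_0$ means $1\in t^{-1}M$.
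\end{proof}

\subsection{A linear formula for $\ka$-orbital integrals}
For the rest of this section, $P=p(Z^2)$ is even.

\begin{Prop}\label{Prop: linear formula}
Assume Theorem \ref{Thm: graded JR}. For every character $\ka$ of $A^\times/\Nm A_E^\times$,
\[
\rO^\ka(p)=\sum_{M\in\Gamma\backslash\calm}\sgn(M)\,\zeta_A^\natural(M_0,\ka\eta_A)\,\zeta_A^\natural(M_0^\vee,\ka).
\]
\end{Prop}
\begin{proof}
Integrate $\Phi=\Psi$ against $\ka(c)|c|_A^s\,d^\times c$, with $s>0$. On the left use \eqref{eqn: unfold U}. On the right use \eqref{eqn: unfold GL} with $g(M)=\sgn(M)\zeta_A(M_0^\vee,\ka,s)$, together with \eqref{eqn: scaling}. Everything converges absolutely, and we obtain
\[
\sum_{A_E^\times\backslash\call}\ka(c)|c|_A^s\,\mu(L)\,\zeta_{A_E}(L_0,1,s)
=\sum_{\Gamma\backslash\calm}\sgn(M)\,\zeta_A(M_0,\ka\eta_A,s)\,\zeta_A(M_0^\vee,\ka,s).
\]
Divide by $L_{A_E}(1,s)=L_A(\ka\eta_A,s)L_A(\ka,s)$ and let $s\to0$. By Lemma \ref{Lem: zeta}, $\zeta^\natural_{A_E}(L_0,1)=1$, so the left side tends to $\rO^\ka(p)$.
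\end{proof}

\subsection{The second reduction}
Let $p=p'p''$ be as in Theorem \ref{Thm: lattice}. We mark the objects attached to $p'(Z^2)$ and $p''(Z^2)$ with primes, so that $\cala=\cala'\times\cala''$ and $\Gamma=\Gamma'\times\Gamma''$. For $M\in\calm$, let $M'=M\cap\cala'$ and let $M''$ be the image of $M$ in $\cala''$.

\begin{Lem}\label{Lem: extensions}
Every fiber of the map $\calm\to\calm'\times\calm''$, $M\mapsto(M',M'')$, has $|D|^{-1}$ elements.
\end{Lem}
\begin{proof}
Write $M'=I_0'\oplus ZI_1'$ and $M''=I_0''\oplus ZI_1''$, with lattices $I_i'\subset A'$ and $I_i''\subset A''$. Put
\[
H=\Hom_F(A'',A'),\qquad H_{ij}=\{\phi\in H:\phi(I_j'')\subset I_i'\}.
\]
A pair $(\phi_0,\phi_1)\in H^2$ defines a map $\phi:\cala''\to\cala'$ by $\phi(u+Zw)=\phi_0u+Z\phi_1w$. If we ignore stability under $Z$, the lattices $M_0\oplus M_1$ above $(M',M'')$ are the $M'+(1+\phi)M''$, and they are parametrized by $H^2/(H_{00}\oplus H_{11})$. Such a lattice is stable under $Z$ exactly when $(Z\phi-\phi Z)M''\subset M'$, that is, when
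\[
\partial(\phi_0,\phi_1):=(\phi_0-\phi_1,\ T\phi_1-\phi_0T)\in H_{10}\oplus H_{01}.
\]
The number we want is thus the index of $H_{00}\oplus H_{11}$ in $\partial^{-1}(H_{10}\oplus H_{01})$.

For suitable Haar measures, $\vol(H_{ij})=\vol(I_i')^b\vol(I_j'')^{-a}$. Hence $H_{00}\oplus H_{11}$ and $H_{10}\oplus H_{01}$ have the same volume, and the index is $|\det\partial|^{-1}$. In the coordinates $(\phi_0-\phi_1,\phi_1)$ the map $\partial$ is block triangular. Its diagonal blocks are the identity and $\phi_1\mapsto T\phi_1-\phi_1T$, and the latter has determinant $D$.
\end{proof}

\begin{Prop}\label{Prop: second reduction}
Theorem \ref{Thm: graded JR} implies Theorem \ref{Thm: lattice}.
\end{Prop}
\begin{proof}
We express the three factors in Proposition \ref{Prop: linear formula} through $M'$ and $M''$. We have $R\cap\cala'=p''(T)R'$, and $R$ projects onto $R''$. Therefore
\[
\sgn(M)=\eta(D)\sgn(M')\sgn(M'').
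\]
The character $\ka\eta_A$ is trivial on $A''^\times$ and equals $\eta_{A'}$ on $A'^\times$. By Lemma \ref{Lem: zeta}(1),
\[
\zeta_A^\natural(M_0,\ka\eta_A)=\zeta^\natural_{A'}(M_0',\eta_{A'}).
\]
The character $\ka$ is trivial on $A'^\times$, and $M_0^\vee\cap A''=p'(T)(M_0'')^\vee$ by \eqref{eqn: restriction}. By the same lemma,
\[
\zeta_A^\natural(M_0^\vee,\ka)=\eta(D)\,\zeta_{A''}^\natural((M_0'')^\vee,\eta_{A''}).
\]
The two signs $\eta(D)$ cancel. Since $\Gamma$ acts freely on $\calm'\times\calm''$, Lemma \ref{Lem: extensions} gives
\[
|D|\,\rO^\ka(p)=\Big(\sum_{\Gamma'\backslash\calm'}\sgn(M')\,\zeta^\natural_{A'}(M_0',\eta_{A'})\Big)\Big(\sum_{\Gamma''\backslash\calm''}\sgn(M'')\,\zeta^\natural_{A''}((M_0'')^\vee,\eta_{A''})\Big).
\]
Apply Proposition \ref{Prop: linear formula} to $p'$ and $p''$, recalling that $\zeta^\natural(I,1)=1$ for every lattice $I$. The first sum is $\rO^1(p')$. The second is $\rO^{\eta_{A''}}(p'')$, which equals $\rO^1(p'')$ by \eqref{eqn: parity}.
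\end{proof}

\part{A graded Jacquet--Rallis fundamental lemma}\label{Part 2}

It remains to prove Theorem \ref{Thm: graded JR}. In this part $P$ is any admissible polynomial. We use the definitions of Sections \ref{Section: initial} and \ref{Section: second} together with Lemmas \ref{Lem: finite} and \ref{Lem: unfolding}.

\section{The functional equation}
Fix an additive Haar measure $dc$ on $A$. The pairing $\tau(xc)$ on $A$ is non-degenerate, and for $f\in L^1(A)$ we put
\[
\widehat f(x)=\int_Af(c)\,\psi(\tau(xc))\,dc.
\]
For $x\in A^\times$, put $\chi(x)=\eta_A(x)|x|_A=(-q)^{-v(\N_{A/F}x)}$. We extend $\Phi$ and $\Psi$ by zero from $A^\times$ to $A$.

\begin{Prop}\label{Prop: functional equation}
The functions $\Phi$ and $\Psi$ are integrable, and each of $f=\widehat\Phi$ and $f=\widehat\Psi$ satisfies
\begin{equation}\label{eqn: FE}
f(-x^{-1})=\chi(x)f(x)\qquad(x\in A^\times).
\end{equation}
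\end{Prop}

For $\Phi$, this rests on the classical evaluation of Hermitian Gauss sums.

\begin{Lem}\label{Lem: Gauss}
Let $L$ be a self-dual lattice, of volume $1$, in a Hermitian space with form $h$. For an invertible self-adjoint operator $x$, put $G(x)=\int_L\psi(h(xt,t))\,dt$. Then
\[
G(-x^{-1})=(-q)^{-v(\det x)}G(x).
\]
\end{Lem}
\begin{proof}
For $d\in F^\times$, put $\gamma(d)=\int_{\calo_E}\psi(dt\bar t)\,dt$. This is $1$ if $v(d)\ge0$. The norm maps $\calo_E^\times$ onto $\calo^\times$, so separating the units from $\vp\calo_E$ gives
\[
\gamma(d)=(1-q^{-2})\int_{\calo^\times}\psi(du)\,d^\times u+q^{-2}\gamma(\vp^2d).
\]
The last integral is $-1/(q-1)$ if $v(d)=-1$, and $0$ if $v(d)\le-2$. It follows that $\gamma(d)=(-q)^{\min(v(d),0)}$, and so $\gamma(-d^{-1})=(-q)^{-v(d)}\gamma(d)$.

In general, choose a basis $(w_i)$ of $L$ that is orthogonal for the Hermitian form $h(x\,\cdot,\cdot)$, and put $d_i=h(xw_i,w_i)$. Its dual basis $(w_i^*)$ for $h$ is again a basis of $L$, and $xw_i=d_iw_i^*$. Hence $v(\det x)=\sum v(d_i)$ and $h(x^{-1}w_i^*,w_j^*)=d_i^{-1}\delta_{ij}$. Computing in these two bases gives $G(x)=\prod\gamma(d_i)$ and $G(-x^{-1})=\prod\gamma(-d_i^{-1})$.
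\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: functional equation}]
The measures $|c|_A\,d^\times c$ and $|t\bar t|_A\,d^\times t$ are additive Haar measures on $A$ and $A_E$. So \eqref{eqn: unfold U} with $\phi(c)=|c|_A$ shows that $\Phi$ is integrable. With $\phi(c)=|c|_A\psi(\tau(xc))$, it shows that $\widehat\Phi$ is a finite linear combination of the functions
\[
x\longmapsto\int_{L_0}\psi(h_c(xt,t))\,dt,\qquad(c,L)\in\call.
\]
Here $L_0$ is self-dual in $(A_E,h_c)$, and $x\in A^\times$ is a self-adjoint operator of determinant $\N_{A/F}x$. By Lemma \ref{Lem: Gauss}, each of these functions satisfies \eqref{eqn: FE}.

Next, \eqref{eqn: unfold GL} and \eqref{eqn: scaling} give
\[
\sum_{M\ni1}\vol(M_0^\vee)=\sum_{M\in\Gamma\backslash\calm}\vol(M_0^\vee)\,\zeta_A(M_0,1,1)<\infty.
\]
So $\Psi$ is integrable, and we may take its Fourier transform term by term:
\[
\widehat\Psi(x)=\sum_{M\in\calm,\ \{1,x\}\subset M}\sgn(M)\vol(M_0^\vee).
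\]
The map $M\mapsto x^{-1}M$ is a bijection from the graded lattices containing $1$ and $x$ to those containing $1$ and $-x^{-1}$. By \eqref{eqn: scaling}, it multiplies each summand by $\chi(x)$.
\end{proof}

The next lemma makes explicit the $\SL_2$-argument of \cite{BP}.

\begin{Lem}\label{Lem: uncertainty}
Let $f$ be a bounded continuous function on $A$ that satisfies \eqref{eqn: FE} and is invariant under translation by the scalars $\vp^{-1}\calo\subset A$. Then $f=0$.
\end{Lem}
\begin{proof}
Suppose that $x$ and $\vp x-1$ are invertible, and put $y=\vp-x^{-1}$ and $z=\vp^{-1}-y^{-1}$. Then $xyz=-\vp^{-1}$ and $-z^{-1}=\vp^2x-\vp$. Using the two hypotheses alternately, we find
\[
f(\vp^2x)=\chi(z)f(z)=\chi(yz)f(y)=\chi(xyz)f(x)=(-q)^{\dim A}f(x).
\]
By continuity, the outer terms agree for all $x\in A$. Hence $\sup|f|=q^{\dim A}\sup|f|$, and $\dim A\geq1$.
\end{proof}

\section{Induction and the proof of Theorem \ref{Thm: main}}
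The inductive step comes from the fact that $\Phi(c)$ and $\Psi(c)$ depend only on a finite graded ring.

\begin{Lem}\label{Lem: finite ring}
Let $c\in A^\times$ and $Q=Z^ec$. If $Q\notin R$, then $\Phi(c)=\Psi(c)=0$. If $Q\in R$ and $B=R/QR$, then
\[
\Phi(c)=\#\{J\subset B_E:J=\Ann(\overline J)\},\qquad\Psi(c)=\sum_{J\subset B}(-1)^{\mathrm{length}_\calo(J_0)},
\]
where $J$ runs over graded ideals. In particular, $\Phi$ and $\Psi$ are locally constant on $A^\times$.
\end{Lem}
\begin{proof}
If $Q\notin R$, no lattice satisfies \eqref{eqn: sandwich}. If $Q\in R$, the graded lattices $M$ in \eqref{eqn: sandwich} correspond to the graded ideals $J=QM/QR$ of $B$. Since $Q$ has parity $e$, we have $J_0\cong M_e/R_e$. This gives the formula for $\Psi$.

Likewise, the graded lattices between $R_E$ and $Q^{-1}R_E$ correspond to the graded ideals $J=QL/QR_E$ of $B_E$. Since $\lambda$ is perfect on $R_E$, an element $u$ lies in the $h_c$-dual of $L$ exactly when $Qu\overline L\subset R_E$, that is, when $(Qu)\overline{QL}\subset QR_E$. So the dual of $L$ corresponds to $\Ann(\overline J)$, which gives the formula for $\Phi$.

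Finally, both functions are invariant under the open subgroup $R_0^\times$ of $A^\times$.
\end{proof}

In particular, Theorem \ref{Thm: graded JR} is equivalent to Theorem \ref{Thm: intro finite}.

\begin{proof}[Proof of Theorem \ref{Thm: graded JR}]
We use induction on $m=\deg P$. Represent $Q=Z^ec$ by a polynomial of degree less than $m$. As $c$ runs through $A$, we obtain all such polynomials of parity $m-1$, and the coefficient of $Z^{m-1}$ in $Q$ is $\tau(c)$. Outside a proper Zariski-closed subset of $A$, which has measure zero, $c$ is invertible and $Q$ is separable. We claim that for such $c$,
\begin{equation}\label{eqn: support}
\tau(c)\notin\vp\calo\quad\Longrightarrow\quad\Phi(c)=\Psi(c).
\end{equation}

By Lemma \ref{Lem: finite ring} we may assume that $Q\in\calo[Z]$, so that $\tau(c)\in\calo^\times$. If $m=1$, then $B=0$ and $\Phi(c)=\Psi(c)=1$. If $m>1$, then $P^\flat=Q/\tau(c)$ is admissible of degree $m-1$, and we mark the objects attached to it with $\flat$. The polynomial $P$ is coprime to $P^\flat$ and has parity $e^\flat$. So its image in $R^\flat$ is $Z^{e^\flat}c^\flat$ for some $c^\flat\in(A^\flat)^\times$. As graded rings,
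\[
R/QR=\calo[Z]/(P,Q)=R^\flat/PR^\flat.
\]
Lemma \ref{Lem: finite ring} and the inductive hypothesis now give $\Phi(c)=\Phi^\flat(c^\flat)=\Psi^\flat(c^\flat)=\Psi(c)$. This proves \eqref{eqn: support}.

Let $f=\widehat\Phi-\widehat\Psi$. By Proposition \ref{Prop: functional equation}, $f$ is bounded and continuous and satisfies \eqref{eqn: FE}. For $t\in\vp^{-1}\calo$, the claim \eqref{eqn: support} shows that $\psi(t\tau(c))=1$ for almost all $c$ with $\Phi(c)\ne\Psi(c)$. Hence $f(x+t)=f(x)$, and $f=0$ by Lemma \ref{Lem: uncertainty}. The Fourier transform is injective on $L^1(A)$, so $\Phi=\Psi$ almost everywhere. Both functions are locally constant on $A^\times$, so they agree there.
\end{proof}

Theorem \ref{Thm: lattice} now follows by Proposition \ref{Prop: second reduction}, and Theorem \ref{Thm: main} by Proposition \ref{Prop: first reduction}.\qed

\end{document}
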